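\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Qz}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sS}{\mathscr S}
\newcommand{\sT}{\mathscr T}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfb}{\mathfrak b}
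\newcommand{\mft}{\mathfrak t}
\newcommand{\ol}{\overline}
\newcommand{\acts}{\curvearrowright}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Groupoid rigidity for algebraic actions via derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorem of Bruce and Li for \'etale groupoids of algebraic actions. Under their hypotheses, a groupoid isomorphism has a derivative at every unit, and the theorem follows from the chain rule. In finite rank, the argument produces an isomorphism of the rationalized actions in place of mutual embeddings. It also removes the semisimplicity assumption from their theorem on non-commutative rings.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the rigidity theorem of Bruce and Li for groupoids of algebraic actions \cite[Theorem~3.30]{BL2}. The case that motivated their work is number-theoretic. Given a number field $K$ with ring of integers $R$, let $K\rtimes K^\times$ act on the finite adeles by affine maps, and let $\cG_R$ be the reduction of the transformation groupoid to the integral adeles.

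\begin{theorem*}[Bruce--Li; see Corollary~\ref{cor:fields}]
The topological groupoid $\cG_R$ is a complete isomorphism invariant of $K$.
\end{theorem*}

By the reconstruction theorems in \cite{Ren,Mat}, the same is then true of the Cartan pair and of the topological full group of $\cG_R$; see \cite[Corollary~5.9]{BL2}.

\subsection*{Context}
An isomorphism of transformation groupoids consists of a homeomorphism and a locally constant cocycle, and one wants to know how far the cocycle is from being a group homomorphism. For free odometers of finitely generated groups, Cortez and Medynets \cite{CM} proved that, locally, it is a homomorphism on a subgroup of finite index. Giordano, Putnam, and Skau \cite{GPS} studied the case of $\Zz^d$ by means of cohomology. For $ax+b$-groups of number fields, Li \cite{Li} had shown before \cite{BL2} that a related groupoid determines the zeta function and the class group.

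\subsection*{Algebraic actions}
Let a monoid $S$ act on an Abelian group $A$ by injective endomorphisms with finite cokernels, and let $\sS\acts\sA$ be an extension to a group action. The groupoid $\cG_\sigma$ of this action $\sigma$, introduced in \cite{BL1}, comes from a partial action of $\sA\rtimes\sS$ on a completion $\ol A$ of $A$. It contains the odometer $A\acts\ol A$. The difficulty is that an isomorphism of groupoids need not respect this odometer.

The solution in \cite{BL2} has since been used by Bruce and Takeishi \cite{BT} to compute outer automorphism groups of topological full groups. They give a condensed derivation for commutative monoids containing the scalar $2$ and acting on finitely generated groups \cite[Theorem~2.15]{BT}, which relies on several lemmas of \cite{BL2}. We know of no other proof.

\subsection*{Results}
For Abelian monoids, the statement is as follows.

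\begin{thm}[see Corollary~\ref{cor:abelian}]\label{thm:A}
Let $\sigma\colon S\acts A$ and $\tau\colon T\acts B$ be algebraic actions as in \S~\ref{ss:standing}, with torsion-free globalizations $\sS\acts\sA$ and $\sT\acts\sB$ of finite rank. Suppose that $S$ and $T$ are Abelian, and that $\id-\sigma_s$ and $\id-\tau_t$ are injective for some $s\in S$ and $t\in T$.

If $\cG_\sigma\cong\cG_\tau$, then there are isomorphisms $\mft\colon\sS\to\sT$ and $\mfb\colon\Qz\otimes\sA\to\Qz\otimes\sB$ with $\mfb(rv)=\mft(r)\mfb(v)$ for all $r\in\sS$ and $v\in\Qz\otimes\sA$. If $A$ and $B$ are finitely generated, one can arrange that $\mfb(\sA)=\sB$.
\end{thm}

Under these hypotheses, the main theorem in the introduction of \cite{BL2} gives embeddings in both directions. Our general result, Theorem~\ref{thm:main}, contains every case of \cite[Theorem~3.30]{BL2}, including infinite rank, non-Abelian monoids, and the integral statements. The comparison is made in \S~\ref{ss:consequences}. The method also applies to rings.

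\begin{thm}[see Theorem~\ref{thm:rings}]\label{thm:B}
Let $R$ be a unital ring whose additive group is free of finite rank. The groupoid of the multiplication action of the left regular elements on $R$ determines the algebra $\Qz\otimes R$.
\end{thm}

This was known within the class of commutative rings and within the class of rings with $\Qz\otimes R$ semisimple, by two different arguments \cite[Theorem~5.5 and Corollary~5.20]{BL2}.

Here is the idea of the proof. Let $c$ be the cocycle of an isomorphism $\cG_\sigma\to\cG_\tau$. If $v\in\Qz\otimes A$ and the integer $n$ is highly divisible, then translation by $nv$ is a small displacement of $\ol A$. We show that $c(nv,x)$ is again a translation, so that
\[
D_xv=\tfrac1n\,c(nv,x)
\]
defines a linear map. We call it the derivative at $x$, in loose analogy with Pansu's differential \cite{Pan}. The chain rule makes $D_x$ invertible and equivariant. In finite rank $D_x$ is locally constant in $x$, and this turns the embeddings into isomorphisms.

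Several ingredients are not new. Lemma~\ref{lem:periodic} comes from the proof of \cite[Theorem~3.3]{CM} and corresponds to \cite[Lemmas~3.1--3.4]{BL2}. A conjugation formula like \eqref{e:conj}, with varying base point, appears in the proof of \cite[Theorem~3.4]{CM}. Bruce and Li are responsible for the plan of removing linear parts by means of the relations in $\sA\rtimes\sS$, for the hypotheses under which this is done, and for the map $D_0$ itself. Our contribution is to treat all base points and all sufficiently divisible $n$ together, and to play the derivative of the isomorphism against that of its inverse. This replaces four steps of \cite{BL2}: the relation obtained from a characteristic polynomial (Proposition~3.5), the analysis of torsion orders (Corollary~3.13), the proof that $\mft$ is injective (Lemma~3.18), and the gluing and localization arguments (Theorem~3.23). No result of \cite{BL2} is used in our proofs.

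\section{Preliminaries}

\subsection{Standing assumptions}\label{ss:standing}
Our setting is that of \cite[Theorem~3.30]{BL2}. An \emph{algebraic action} $\sigma\colon S\acts A$ is a faithful action of a monoid by injective endomorphisms of an Abelian group. Let $\cC$ be the smallest family of subgroups that contains $A$ and is stable under taking images and preimages under the maps $\sigma_s$. We assume the following.
\begin{itemize}
\item Each $\sigma_sA$ has finite index in $A$.
\item A \emph{globalization} is given: a group $\sS\supseteq S$ acts on a torsion-free Abelian group $\sA\supseteq A$, extending $\sigma$. Here $S$ generates $\sS$, and the subgroups $sA$, $s\in\sS$, generate $\sA$.
\item Only the identity of $\sS$ fixes a member of $\cC$ pointwise.
\end{itemize}
The elements of $\sA$ with a non-zero multiple in $A$ form a subgroup which, by the first assumption, is invariant under $S$ and $S^{-1}$. It is therefore all of $\sA$. So, with $V:=\Qz\otimes A=\Qz\otimes\sA$, we have
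\[
A\subseteq\sA\subseteq V\qquad\text{and}\qquad \sS\subseteq\mathrm{GL}(V).
\]
We regard $\sA\rtimes\sS$ as a group of affine maps of $V$, identify a vector with the translation it defines, and write $\dot g\in\sS$ for the linear part of $g$.

The family $\cC$ is closed under finite intersections and consists of subgroups of finite index \cite[Propositions~3.9 and~7.2]{BL1}. Thus $\ol A:=\varprojlim_{C\in\cC}A/C$ is a profinite group in which $A$ has dense image. The map $A\to\ol A$ need not be injective. We nevertheless use one letter for an element and its image, so that $A\cap U$ means the preimage of $U\subseteq\ol A$.

The affine action restricts to a partial action of $\sA\rtimes\sS$ on $A$, and this extends to a partial action on $\ol A$ by homeomorphisms between open sets \cite[\S~3]{BL1}. The groupoid of $\sigma$ is
\[
\cG_\sigma=\{(g,x)\in(\sA\rtimes\sS)\times\ol A: g.x\text{ is defined}\},\qquad (g,h.x)(h,x)=(gh,x),
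\]
with the product topology, where $\sA\rtimes\sS$ is discrete. Elements of $A$ act on all of $\ol A$ by translation, and every $s\in\sS$ is defined at $0$ and fixes it.

Throughout, $\tau\colon T\acts B$ is a second such action, with globalization $\sT\acts\sB$, and $W:=\Qz\otimes B$.

\subsection{Further properties}
The following conditions on the ordered pair $(\sigma,\tau)$ are slightly weakened forms of conditions (i$_1$), (i$_2$), and (III) of \cite{BL2}.
\begin{enumerate}[(H1)]
\item The vectors $v-sv$, with $v\in V$ and $s\in\sS$, span $V$. Any two elements of $\sT$ generate a group that is free or Abelian.
\item $\sS$ contains a scalar $\kappa\in\Zz\setminus\{0,1\}$, and every $\alpha\in\sT$ that is conjugate in $\sT$ to $\alpha^\kappa$ has finite order.
\item $\sS$ contains a scalar $\kappa\in\Zz\setminus\{0,1\}$, $\dim W<\infty$, and no element of $\sT\setminus\{1\}$ fixes a non-zero vector.
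\end{enumerate}
For the integral statement we need a condition on $\sigma$ alone.
\begin{enumerate}[(L)]
\item[(L)] Every $C\in\cC$ contains $\sigma_sA$ for some $s\in S$, and every $S$-orbit in $A$ generates a finitely generated subgroup.
\end{enumerate}

\section{From cocycles to derivatives}

Fix an isomorphism of topological groupoids $\Phi\colon\cG_\sigma\to\cG_\tau$, and write
\[
\Phi(g,x)=(c(g,x),\phi(x)).
\]
Then $\phi\colon\ol A\to\ol B$ is a homeomorphism and $c\colon\cG_\sigma\to\sB\rtimes\sT$ is a locally constant groupoid homomorphism. Let $\ell(g,x)\in\sT$ be the linear part of $c(g,x)$.

A statement about $n\in\Zz_{>0}$ holds \emph{eventually} if it holds for all multiples of some positive integer. For instance, if $v\in V$ and $U\subseteq\ol A$ is an open subgroup, then eventually $nv\in A\cap U$.

\begin{lemma}\label{lem:periodic}
Let $L\subseteq A$ be a finitely generated subgroup. There is an open subgroup $U\subseteq\ol A$ such that $c(a,-)$ is constant on the cosets of $U$ for every $a\in L$. For each $x\in\ol A$, the map $c(-,x)$ is then a homomorphism on $L\cap U$.
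\end{lemma}

\begin{proof}
A locally constant function on a profinite group is constant on the cosets of an open subgroup. So some $U$ works for a finite set of generators of $L$. The elements for which it works form a subgroup, because $c(a-b,x)=c(a,x-b)c(b,x-b)^{-1}$. For $a,b\in L\cap U$, we get $c(a+b,x)=c(a,x+b)c(b,x)=c(a,x)c(b,x)$.
\end{proof}

\begin{lemma}\label{lem:identities}
Let $v,w\in V$ and $(g,x)\in\cG_\sigma$. Eventually, $c(nv,x)$ and $c(nw,x)$ commute, and
\begin{align}
c(n(jv+kw),x)&=c(nv,x)^j\,c(nw,x)^k\quad\text{for all }j,k\in\Zz,\label{e:add}\\
c(n\dot gv,g.x)&=c(g,x)\,c(nv,x)\,c(g,x)^{-1}.\label{e:conj}
\end{align}
\end{lemma}

\begin{proof}
For the first two claims, apply Lemma~\ref{lem:periodic} to a subgroup $L$ generated by positive multiples of $v$ and $w$. For the third, note that eventually $g$ is defined at $x+nv$ and $c(g,x+nv)=c(g,x)$. Now apply $c$ to the identity $(n\dot gv,g.x)(g,x)=(g,x+nv)(nv,x)$.
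\end{proof}

\subsection{The linear part}

\begin{definition}
We call $\Phi$ \emph{differentiable} if, for each $v\in V$, eventually $\ell(nv,0)=1$.
\end{definition}

\begin{lemma}\label{lem:linear}
If $(\sigma,\tau)$ satisfies \textup{(H1)}, \textup{(H2)}, or \textup{(H3)}, then $\Phi$ is differentiable.
\end{lemma}

\begin{proof}
Let $v\in V$ and $s\in\sS$, and put $\alpha=\ell(nv,0)$ and $\gamma=\ell(s,0)$. By Lemma~\ref{lem:identities}, eventually
\begin{equation}\label{e:gamma}
\gamma\alpha\gamma^{-1}=\ell(nsv,0),
\end{equation}
and this element commutes with $\alpha$.

Assume (H1). If $\alpha$ and $\gamma$ did not commute, they would generate a free group of rank two and hence be a basis of it. Then $\alpha$ could not commute with $\gamma\alpha\gamma^{-1}$. So $\ell(nsv,0)=\alpha$, and \eqref{e:add} gives $\ell(n(v-sv),0)=1$ eventually. Every vector is a sum of vectors of the form $v-sv$, so another use of \eqref{e:add} finishes this case.

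In the other cases take $s=\kappa$, and fix $n$ such that \eqref{e:gamma} holds and $\ell(jnv,0)=\alpha^j$ for all $j\in\Zz$. It suffices to show that $\alpha$ has finite order. Since $\gamma\alpha\gamma^{-1}=\alpha^\kappa$, this is immediate under (H2).

Assume (H3). If $|\kappa|\geq2$, we argue as in \cite[Corollary~3.13]{BL2}. The map $z\mapsto z^\kappa$ permutes the complex eigenvalues of $\alpha$, so these are roots of unity. Hence a positive power of $\alpha$ fixes a non-zero vector and must be $1$. If $\kappa=-1$, then $\gamma^2=\ell(\kappa^2,0)=1$. As $1-\gamma$ is zero or injective, $\gamma=\pm1$, and so $\alpha=\alpha^{-1}$.
\end{proof}

\subsection{The derivative}

\begin{proposition}\label{prop:derivative}
Let $\Phi$ be differentiable. For each $x\in\ol A$ there is a linear map $D_x\colon V\to W$ such that, for every $v\in V$, eventually $c(nv,x)$ is translation by $nD_xv$. Moreover:
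\begin{enumerate}[\upshape(a)]
\item for each $v\in V$, the map $x\mapsto D_xv$ is locally constant;
\item $D_{g.x}\,\dot g=\ell(g,x)\,D_x$ for all $(g,x)\in\cG_\sigma$;
\item if $\Phi^{-1}$ is differentiable too, with derivatives $D'_y$, then $D'_{\phi(x)}$ is the inverse of $D_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $v$. By Lemma~\ref{lem:periodic}, there is an open subgroup $U$ such that eventually $c(nv,-)$ is constant on the cosets of $U$. Given $x$, choose $a\in A\cap(x+U)$. By \eqref{e:conj} for the arrow $(a,0)$, eventually $c(nv,x)=c(nv,a)$ is conjugate to $c(nv,0)$, and so is a translation. By \eqref{e:add}, the vector $\frac1nc(nv,x)\in W$ is eventually independent of $n$. Its eventual value $D_xv$ is additive in $v$, hence linear. It depends only on $x+U$, which proves (a).

Conjugation by an affine map $h$ takes translation by $w$ to translation by $\dot hw$, so (b) is a restatement of \eqref{e:conj}. For (c), observe that eventually
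\[
(nv,x)=\Phi^{-1}(nD_xv,\phi(x))=(nD'_{\phi(x)}D_xv,\,x).
\]
Thus $D'_{\phi(x)}D_x=\id$, and by symmetry $D_xD'_{\phi(x)}=\id$.
\end{proof}

\subsection{Conclusion: The rigidity theorem}

\begin{theorem}\label{thm:main}
Suppose that $\Phi$ and $\Phi^{-1}$ are differentiable, as is the case when each of the pairs $(\sigma,\tau)$ and $(\tau,\sigma)$ satisfies one of \textup{(H1)--(H3)}. Then $\mfb:=D_0\colon V\to W$ and $\mfa:=D'_0\colon W\to V$ are linear isomorphisms with the following properties.
\begin{enumerate}[\upshape(i)]
\item $\mfb\sS\mfb^{-1}\subseteq\sT$ and $\mfa\sT\mfa^{-1}\subseteq\sS$.
\item If $\dim V<\infty$, then $\mfb\sS\mfb^{-1}=\sT$.
\item If $\sigma$ and $\tau$ satisfy \textup{(L)}, then $\mfb\sA=\sB$ and $\mfa\sB=\sA$.
\end{enumerate}
\end{theorem}

\begin{proof}
The labels (a)--(c) refer to Proposition~\ref{prop:derivative}. By (c), $\mfb$ and $\mfa$ are invertible.

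(i): Applying (b) to $(s,0)$ gives $\mfb s\mfb^{-1}=\ell(s,0)\in\sT$. The other inclusion is symmetric.

(ii): By (a), applied to a basis, $D_x=\mfb$ for all $x$ near $0$. Since $B$ is dense in $\ol B$, there is such an $x$ for which $\phi(x)$ is the image of some $y\in B$. For $t\in\sT$, the arrow $(y,0)(t,0)(y,0)^{-1}$ goes from $\phi(x)$ to itself and has linear part $t$. Its preimage $(g,x)$ satisfies $g.x=x$ and $\ell(g,x)=t$. So (b) gives $t=\mfb\dot g\mfb^{-1}$.

(iii): Let $a\in A$, let $L$ be the subgroup generated by $Sa$, and take $U$ from Lemma~\ref{lem:periodic}. The group $F:=\ell(L\cap U,0)$ is finitely generated and Abelian, and it is torsion by differentiability. So it is finite. For each $f\in F\setminus\{1\}$, choose $v_f\in V$ with $f\mfb v_f\neq\mfb v_f$. By (L) and (a), there is $s\in S$ such that $e:=sa$ lies in $U$ and $D_ev_f=\mfb v_f$ for all these $f$. But $D_e=\ell(e,0)\mfb$ by (b), so $\ell(e,0)=1$, that is, $c(e,0)\in\sB$. Since $c(-,0)$ is a homomorphism on $L\cap U$, we have $\mfb e=c(e,0)$. Hence $\mfb a=\ell(s,0)^{-1}\mfb e\in\sB$. Together with (i), this shows $\mfb\sA\subseteq\sB$.

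Now let $x\in\ol A$ and $v\in\sA$. For $a\in A$ close to $x$, (a) and (b) give $D_xv=D_av=\ell(a,0)\mfb v\in\sB$. So $D_x\sA\subseteq\sB$ for all $x$, and likewise $D'_y\sB\subseteq\sA$ for all $y$. By (c), these inclusions are equalities.
\end{proof}

\subsection{Consequences}\label{ss:consequences}
To compare with \cite[Theorem~3.30]{BL2}, we recall its hypotheses.
\begin{itemize}
\item Condition (I) has two alternatives. One is (H2) with $\kappa\in S$. The other asks that two-generated subgroups of $\sT$ be free or Abelian, and that $A$ be an increasing union of finite rank subgroups $A_k$, each invariant under some $s_k\in S$ for which $1-s_k$ is injective on $A_k$.
\item Condition (III) is (H3) with $\kappa\in S$.
\item Condition ($*$) asks for (III), or for (I) together with a further condition (II). It also asks that every $C\in\cC$ contain some $\sigma_sA$, that $A$ be an increasing union of finitely generated $S$-invariant subgroups, and that $S$ and $T$ be right reversible and carry their canonical globalizations.
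\end{itemize}
A subscript $s$ means that the condition also holds with $\sigma$ and $\tau$ interchanged. An \emph{embedding} of $\sS\acts X$ into $\sT\acts Y$ is a pair of injective homomorphisms $\mft\colon\sS\to\sT$ and $\mfb\colon X\to Y$ with $\mfb(sv)=\mft(s)\mfb(v)$. It is \emph{full} if $\mfb$ is onto, and an \emph{isomorphism} if both maps are onto.

\begin{corollary}\label{cor:BL}
Suppose that $\cG_\sigma\cong\cG_\tau$.
\begin{enumerate}[\upshape(i)]
\item Under \textup{(I$_s$)}, each of $\sS\acts\Qz\otimes\sA$ and $\sT\acts\Qz\otimes\sB$ has a full embedding into the other.
\item Under \textup{($*_s$)}, each of $\sS\acts\sA$ and $\sT\acts\sB$ has a full embedding into the other.
\end{enumerate}
If $\sA$ has finite rank, then in either case the two actions are isomorphic.
\end{corollary}

\begin{proof}
In the second alternative of (I), $1-s_k$ is bijective on the finite-dimensional space $\Qz\otimes A_k$, so (H1) holds. Hence each of (I) and ($*$) implies one of (H1)--(H3). Also, ($*$) implies (L). Apply Theorem~\ref{thm:main}, and put $\mft(s)=\mfb s\mfb^{-1}$.
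\end{proof}

\begin{remark}
Corollary~\ref{cor:BL} contains all assertions of \cite[Theorem~3.30]{BL2}. There, the embeddings are shown to be full in (i), and of finite index in (ii), when the ranks are finite. Surjectivity of $\mft$ is obtained there under an additional hypothesis, strong faithfulness. We have not used that hypothesis, condition (II), or right reversibility.
\end{remark}

\begin{corollary}\label{cor:abelian}
Theorem~\ref{thm:A} holds.
\end{corollary}

\begin{proof}
The groups $\sS$ and $\sT$ are Abelian, and $1-s$ and $1-t$ are bijective on $V$ and $W$, respectively. So (H1) holds in both directions, and Theorem~\ref{thm:main}(ii) applies. For the last claim we check (L) and use Theorem~\ref{thm:main}(iii). If $\sigma_rA\subseteq C$ and $p\in S$, then $\sigma_{pr}A\subseteq\sigma_pC$ and, by commutativity, $\sigma_rA\subseteq\sigma_p^{-1}C$. The first half of (L) follows by induction. The second half is clear when $A$ is finitely generated.
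\end{proof}

\begin{example}
Let $M$ and $N$ be square integer matrices, of sizes $d$ and $d'$, whose determinants have absolute value greater than $1$ and which do not have the eigenvalue $1$. Suppose that the groupoids of the monoids they generate are isomorphic. Then $\mfb M\mfb^{-1}=N^{\pm1}$, and the determinant forces the sign to be positive. So $M$ and $N$ are conjugate over $\Qz$, as in \cite[Example~4.3]{BL2}. In addition, the conjugating matrix $\mfb$ carries $\bigcup_kM^{-k}\Zz^d$ onto $\bigcup_kN^{-k}\Zz^{d'}$.
\end{example}

\section{Algebraic actions from rings}

Let $R$ be a non-zero unital ring whose additive group is free of finite rank, and let $V=\Qz\otimes R$. The left regular elements of $R$ are those that are invertible in $V$. They form a monoid, which contains the non-zero integers and acts on $R$ by left multiplication. For this action, $\sS$ is the unit group $V^*$, $\sA=V$, and $\ol R=\widehat\Zz\otimes R$. Its groupoid $\cG_R$ is the reduction to $\ol R$ of the affine action of $V\rtimes V^*$ on $\Qz\otimes\ol R$.

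\begin{theorem}\label{thm:rings}
If $R_1$ and $R_2$ are such rings and $\cG_{R_1}\cong\cG_{R_2}$, then $\Qz\otimes R_1\cong\Qz\otimes R_2$ as $\Qz$-algebras.
\end{theorem}

\begin{proof}
Put $V=\Qz\otimes R_1$ and $W=\Qz\otimes R_2$. We first show that every isomorphism $\Phi\colon\cG_{R_1}\to\cG_{R_2}$ is differentiable. For commutative rings this is Lemma~\ref{lem:linear}, since (H1) holds with $s=2$.

In general, let $h$ be the value of $c$ at the arrow $(2\cdot\id,0)$, and let $y=\phi(0)$. For $x$ near $0$ we have $h.\phi(x)=\phi(2x)$, so $y$ is an isolated fixed point of $h$. If $\dot h$ fixed a vector $0\neq w\in W$, the fixed points $y+nw$ would accumulate at $y$. So $1-\dot h$ is invertible on $W$. Then $h$ has a unique fixed point in $\Qz\otimes\ol{R_2}$, and this point lies in $W$. Thus $y\in W$, and every $t\in\sT$ is the linear part of an isotropy arrow at $y$. The isotropy group of $\cG_{R_1}$ at $0$ is $\sS$, so the homomorphism $\ell(-,0)\colon\sS\to\sT$ is onto. Since $2\cdot\id$ is central in $\sS$, it follows that $\dot h$ is central in $\sT$. For $v\in V$ and $\alpha=\ell(nv,0)$, Lemma~\ref{lem:identities} now gives $\alpha=\dot h\alpha\dot h^{-1}=\alpha^2$ eventually. So $\alpha=1$, as required.

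By symmetry $\Phi^{-1}$ is differentiable as well, and Theorem~\ref{thm:main} gives $\mfb\sS\mfb^{-1}=\sT$. Every $a\in V$ is a difference $(a+m)-m$ of two units, for a large integer $m$. So the span of $\sS$ in $\mathrm{End}_\Qz(V)$ is the algebra of left multiplications, which is isomorphic to $V$. The same holds for $\sT$ and $W$. Conjugation by $\mfb$ is therefore an algebra isomorphism $V\to W$.
\end{proof}

\begin{corollary}\label{cor:fields}
Let $R_1$ and $R_2$ be the rings of integers of number fields $K_1$ and $K_2$. Then $\cG_{R_1}\cong\cG_{R_2}$ if and only if $K_1\cong K_2$.
\end{corollary}

\begin{proof}
We have $\Qz\otimes R_i=K_i$, so one direction is Theorem~\ref{thm:rings}. Conversely, a field isomorphism restricts to an isomorphism $R_1\cong R_2$, which induces an isomorphism of the groupoids.
\end{proof}

\end{document}
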